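# Division hermitian cubic norm structures and groups of rank one: a short uniform proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smet matched finite-dimensional division hermitian cubic norm structures with the adjoint simple groups having certain Tits indices of rank one. We give a direct proof in every characteristic. It needs no computer calculation, operator Kantor pairs, isotopes or classification of cubic Jordan algebras. We also show that one direction of the original statement fails over some imperfect fields of characteristic 2, and we give the exact condition under which it holds.

## 1. Introduction

A hermitian cubic norm structure $(J,N,\sharp,T)$ over a field $k$ defines a graded Lie algebra $L$ and an algebraic group $G(J)\subset\operatorname{Aut}(L)$, the closure of its projective elementary group. The definitions are in §2. All structures are finite-dimensional, and "simple" means absolutely simple. Let $\mathcal I$ be the list of Tits indices

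$${}^2A^{(1)}_{n,1}\ (n\ge2),\quad {}^{1,2}D^{(2)}_{n,1}\ (n\ge4),\quad {}^{3,6}D^{9}_{4,1},\quad {}^2E^{35}_{6,1},\quad E^{66}_{7,1},\quad E^{133}_{8,1}.$$

**Theorem.** *Let $k$ be any field.*

**(a)** *Every adjoint simple $k$-group with index in $\mathcal I$ is isomorphic to $G(J)$ for a division hermitian cubic norm structure $J$.*

**(b)** *Let $J$ be a division hermitian cubic norm structure. Then $G(J)$ is an adjoint simple group with index in $\mathcal I$ if and only if $T$ is nondegenerate. Nondegeneracy is automatic unless $k$ is imperfect of characteristic 2. It can fail over $\mathbb F_2(\beta)$.*

**(c)** *If $J$ is division and $T$ is nondegenerate, then one of the following holds, with $d=\frac12\dim_kJ$:*

- *$\sharp=0$, and $G(J)$ has type $A_{d+2}$;*
- *$N$ is nonzero and reducible over $\bar k$, and $G(J)$ has type $D_{(d+5)/2}$;*
- *$N$ is absolutely irreducible, $d=9,15$ or $27$, and $G(J)$ has type $E_6,E_7$ or $E_8$ respectively.*

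### Previous work

In characteristic different from 2 and 3, Boelaert, De Medts and Stavrova [BDS] described groups of rank one by structurable division algebras. Under the same restriction, De Medts [DM] related structurable algebras of skew-dimension one to hermitian cubic norm structures. Smet constructed $L$ and $G(J)$ in all characteristics [S1].

The correspondence in all characteristics is the main theorem of [S2] (Theorem 5.23, with the case division of §5 there). That is the only earlier proof I know. It uses:

- a universal one-generator structure checked by computer;
- Racine's classification of semisimple cubic norm structures, followed by a separate treatment of each family;
- recognition theorems for operator Kantor pairs;
- a construction of isotopes in small characteristic.

Our statement differs from [S2] in two ways. First, the superscripts $(1)$ and $(2)$ are left implicit there; Proposition 4.1 and Lemma 7.2 force this reading. Second, [S2] asserts that *every* division structure gives an index in $\mathcal I$. Example 7.3 shows that this is false. Part (b) proves the assertion in exactly the cases where it is true.

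### What is new

Apart from this correction, the new contribution is the proof, which has two steps.

1. The module $L$ is irreducible, so $G(J)$ is adjoint and simple. One identity, checked by hand, identifies its unipotent radicals. The Bruhat decomposition then gives its rank.
2. The group, its grading and the vector $1\in L_1$ determine $J$. This vector has an open orbit, so in a twisted form of the group it can be moved to a rational vector. Galois descent then gives (a).

From [S1] and [S2] we take only the construction in §2, which is needed to state the theorem. The formulas for $\nu$ and $x^\flat$, the identities (3.4) and the idea of Proposition 4.2 occur in [S2]; we prove them here. Lemma 3.2 uses a Premet identity from the theory of extremal elements (see [DMM]). Studying algebras through the root systems of their groups follows Springer [Sp]. Descent along an open orbit is a method of Rost and Garibaldi (see [Ga]), and the orbit in question was studied by Röhrle [Rö].

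### Standard facts

We use the structure theory of reductive groups [Bo] and three classical facts. Throughout, $\theta$ denotes the highest root.

**(F1)** [Ti, Table II] Consider simple groups of rank one and of type other than $A_1$. Among their indices, $\mathcal I$ consists of exactly those whose circled vertices are the simple roots not orthogonal to $\theta$.

**(F2)** (Chevalley [Ch]) Let $G$ be semisimple over an algebraically closed field. Let $e,f$ be highest and lowest weight vectors of the irreducible module of highest weight $\sum c_i\varpi_i$. The function sending $g$ to the coefficient of $e$ in $gf$ has divisor $\sum c_iD_i$. Here the $D_i$ are the closures of the Bruhat cells of codimension one, suitably numbered.

**(F3)** [Mc], [GPR] Let $C$ be a split composition algebra of dimension 2, 4 or 8. The norm, adjoint and trace form of $\operatorname{Her}_3(C)$ satisfy (H1)–(H4) below, without the bars. The trace form is nondegenerate, and the norm restricts to the determinant on a copy of the $3\times3$ matrices.

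## 2. Definitions

Let $K$ be a quadratic étale $k$-algebra, with conjugation $c\mapsto\bar c$ and trace $\operatorname{tr}$. Choose $t\in K\setminus k$ with $t+\bar t=1$. Put $s=t-\bar t$ and $\delta=s^2\in k^\times$.

A *hermitian cubic norm structure* is a $K$-module $J$ with a cubic form $N:J\to K$, a hermitian form $T$ linear in its first variable, and a $k$-quadratic map $\sharp:J\to J$. One requires $(cv)^\sharp=\bar c^2v^\sharp$, and that the polarization $\times$ of $\sharp$ be conjugate-linear in each variable. The following must hold in all scalar extensions:

- **(H1)** $T(v',v^\sharp)$ is the derivative of $N$ at $v$ in the direction $v'$;
- **(H2)** $v^{\sharp\sharp}=N(v)v$;
- **(H3)** $(v^\sharp\times v')\times v=\overline{N(v)}\,v'+T(v',v)v^\sharp$;
- **(H4)** $N(T(v,v')v-v^\sharp\times v')=N(v)^2\,\overline{N(v')}$.

Thus $v\times v=2v^\sharp$, $T(v,v^\sharp)=3N(v)$, and $T(v,v'\times v'')$ is symmetric. We call $J$ *nondegenerate* if $T$ is.

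### The Lie algebra

On $A=K\oplus J$ define

$$(a+v)(b+v')=ab+T(v,v')+av'+\bar bv+v\times v',\qquad \overline{a+v}=\bar a+v,$$

$$V_{x,y}z=-(x\bar y)z-(z\bar y)x+(z\bar x)y,$$

$$H(a+v,b+v')=a\bar b+T(v,v'),\qquad \langle x,y\rangle=s^{-1}\bigl(H(x,y)-H(y,x)\bigr)\in k.$$

Then $x\bar y-y\bar x=\langle x,y\rangle s$ and $\langle t,1\rangle=1$. Moreover

$$\langle sx,y\rangle=-\langle x,sy\rangle=\operatorname{tr}H(x,y),\qquad H(x,y)=\langle tx,y\rangle-\bar t\langle x,y\rangle.\tag{2.1}$$

So the alternating form $\langle\ ,\ \rangle$ is nondegenerate exactly when $T$ is.

We recall the construction of [S1], with the signs of [S2, §3.1]. In the graded Lie algebra $L=L_{-2}\oplus\dots\oplus L_2$:

- $L_{\pm1}=\{x^\pm:x\in A\}$ are copies of $A$, and together they generate $L$;
- $L_2$ and $L_{-2}$ are copies of $ks$, in which we denote $s$ by $e$ and $f$ respectively;
- $L_0=[L_1,L_{-1}]$ acts faithfully on $L_1\oplus L_{-1}$.

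There is an involutive automorphism $\omega$ exchanging $x^+$ with $x^-$ and $e$ with $f$. The brackets are determined by

$$[x^+,y^+]=\langle x,y\rangle e,\qquad [x^-,e]=(sx)^+,\qquad [[x^+,y^-],z^+]=(V_{x,y}z)^+\tag{2.2}$$

and the images of these formulas under $\omega$. The element $h=-[1^+,1^-]$ acts on $L_i$ as $i$, and $[e,f]=\delta h$. Let $\lambda(\rho)$ act on $L_i$ as $\rho^i$.

### The group

Let $x=a+v\in A$, and let $w\in K$ satisfy $w+\bar w=a\bar a+T(v,v)$. There is an automorphism $u=u(x,w)=1+u_1+u_2+u_3+u_4$ of $L$, with $u_i$ of degree $i$, given by

$$u_1=\operatorname{ad}x^+,\qquad u_2c^-=(Qc)^+,\qquad u_3=u_2u_1-\tfrac13u_1^3,$$

where

$$Qc=(x\bar c)x-(w+av+v^\sharp)c\qquad(c\in A).$$

The formula for $u_3$ is meant as for divided powers. When it is written out in terms of $N,\sharp,T$, the denominator cancels, and the resulting expression is used in every characteristic. The proof of Lemma 3.1 makes this explicit.

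These automorphisms form a group $G^+$. Writing $w=t(a\bar a+T(v,v))+\tau s$ identifies $G^+$ with the affine space of pairs $(x,\tau)$, and

$$\operatorname{Lie}G^+=\operatorname{ad}(L_1\oplus L_2).$$

For $x=0$ we have $u_1=0$ and $u_2=\tau\operatorname{ad}e$.

Put $G^-=\omega G^+\omega$. Both $G^+$ and $G^-$ are normalized by $\lambda$. Let $G(J)$ be the closed subgroup they generate. It is smooth and connected, and its formation commutes with field extensions.

For $u=u(a+v,w)$ we abbreviate

$$n=a\bar a,\quad p=T(v,v),\quad q=T(v^\sharp,v^\sharp),\quad N=N(v),\quad r=v\times v^\sharp,\quad \eta=n-w.$$

Thus $\bar\eta=w-p$ and $\eta+\bar\eta=n-p$. The *quartic norm* is

$$\nu(u)=w\bar w-np+\operatorname{tr}(aN)-q=\eta\bar\eta+\operatorname{tr}(aN)-q.$$

The structure $J$ is *division* if $\nu(u)\neq0$ for all $u\ne1$ in $G^+(k)$. This forces $K$ to be a field, since $a\bar a=0$ gives $\nu(u(a,0))=0$.

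## 3. Two computations

For $u=u(x,w)$ with $x=a+v$, put

$$\mu(x)=v^\sharp-av,\qquad x^\flat=m+z,\qquad m=-\bar\eta a-\bar N\in K,\qquad z=\eta v-\bar av^\sharp+r\in J.$$

**Lemma 3.1.** *We have*

$$uf=f+(sx)^-+D+(sx^\flat)^++\nu(u)e,$$

*where $D\in L_0$ satisfies, for $c\in K$,*

$$[D,c^+]=\bigl(s(\bar\eta+n)c+s\bar c\,\mu(x)\bigr)^+,\qquad [D,c^-]=\bigl(s(\eta+n)c-s\bar c\,\mu(x)\bigr)^-.\tag{3.1}$$

*Moreover,*

$$\mu(x^\flat)=-\nu(u)\,\mu(x).\tag{3.2}$$

*Proof.* By (2.2), $u_1f=(sx)^-$. Hence $u_2u_1f=Q(sx)^+$ and $u_1^3f=(-V_{x,sx}x)^+$. Multiplying out in $A$ gives $x\,\overline{sx}=s(-n-p+2av-2v^\sharp)$, and then

$$\begin{aligned}
Q(sx)&=s\bigl[(2p-n-w)a-3\bar N+(2n-p-w)v-3\bar av^\sharp+3r\bigr],\\
-V_{x,sx}x&=3s\bigl[(p-n)a-2\bar N+(n-p)v-2\bar av^\sharp+2r\bigr].
\end{aligned}$$

So $u_3f=(sx^\flat)^+$. Similarly,

$$Qc=c(-\bar\eta+\bar av)+\bar c(a^2+v^\sharp)\qquad(c\in K).\tag{3.3}$$

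Put $D=u_2f$. For $c\in A$ we have $[uc^+,uf]=u(sc)^-$ and $uc^+=c^++\langle x,c\rangle e$. In degree 1 this says

$$[D,c^+]=-\bigl(Q(sc)+\delta\langle x,c\rangle x\bigr)^+.$$

With (3.3), this gives the first formula of (3.1). Applying $D$ to $e=[t^+,1^+]$ gives $[D,e]=s(\bar\eta-\eta)e$. Applying $D$ to $[c^-,e]=(sc)^+$ then gives the second formula.

In degree 2 the same equation says, after replacing $sc$ by $c$,

$$u_3c^-=\langle x^\flat+(\bar\eta-\eta)x,\,c\rangle e.$$

For $c\in K$ this equals $\langle m',c\rangle e$, where $m'=-\eta a-\bar N$. For such $c$ we also have $[e,u_1c^-]=\operatorname{tr}(a\bar c)e$, by (2.1) and (2.2). Since $f=[t^-,1^-]$, the coefficient of $e$ in $uf$ is

$$\langle Qt,Q1\rangle+\langle m',t\rangle\operatorname{tr}(a)-\langle m',1\rangle\operatorname{tr}(a\bar t).$$

By (3.3), the first term is $\eta\bar\eta+np-n^2-q$. The other two add up to $-\operatorname{tr}(m'\bar a)=n(n-p)+\operatorname{tr}(aN)$. The total is $\nu(u)$.

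For (3.2), take $v'=v$ in (H3), and take the coefficients of $\rho$ and $\rho^2$ in (H2) for $v+\rho v^\sharp$. This gives

$$v\times r=\bar Nv+pv^\sharp,\qquad v^\sharp\times r=qv+Nv^\sharp,\qquad r^\sharp=\bar Npv+qv^\sharp-\bar Nr.\tag{3.4}$$

Therefore

$$z^\sharp=\bigl(a^2N+\bar N(p+\bar\eta)-aq\bigr)v+\bigl(\bar\eta^2+\bar\eta p+q-aN\bigr)v^\sharp+mr.$$

Subtracting $mz$ and using $\eta+\bar\eta=n-p$ leaves $\nu(u)(av-v^\sharp)$. ∎

The next lemma replaces the computer-assisted one-invertibility calculation of [S2].

**Lemma 3.2.** *If $J$ is nondegenerate and $\nu=\nu(u)\neq0$, then $\nu^{-1}uf\in G^-(k)e$.*

*Proof.* Choose $u'=u(x',w')$ with $x'=\nu^{-1}x^\flat$, and put $l=\omega u'\omega$. Primes will refer to $u'$. By Lemma 3.1, the vectors $\nu^{-1}uf$ and $le=\omega(u'f)$ agree in degrees 2 and 1.

If $J=0$, then $\nu=w\bar w$ and $x^\flat=-wa$, so we may take $w'=1/w$. Lemma 3.1 then shows that all five components agree.

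Now let $J\ne0$, and write

$$Z=\nu^{-1}l^{-1}uf=e+Z_0+Z_{-1}+Z_{-2},\qquad Z_0=\nu^{-1}D-\omega D'.$$

By (3.2), $\mu(x')=-\nu^{-1}\mu(x)$. So the $J$-components in (3.1) cancel, and there is $\xi\in K$ with

$$[Z_0,c^-]=(\xi c)^-\qquad(c\in K).\tag{3.5}$$

Consider $g_\tau=\omega u(0,\tau s)\omega=1+\tau\operatorname{ad}f+\cdots$. Its component of degree $-4$ has image in $kf$. Taking the terms that lower degree by 4 in $g_1[X,Y]=[g_1X,g_1Y]$ shows that

$$[[f,X],[f,Y]]\in kf+k[f,X]+k[f,Y]\qquad(X,Y\in L).$$

The same holds with $Z$ in place of $f$, since $Z$ is a multiple of the image of $f$ under an automorphism.

Take $X=b^-$ and $Y=c^-$, where $b,c\in A$ and $\langle b,c\rangle=1$. We have

$$[Z,b^-]=-(sb)^++[Z_0,b^-]+[Z_{-1},b^-],$$

with terms of degrees $1,-1,-2$, and likewise for $c$. Since $sb$ and $sc$ are linearly independent over $k$, comparing degrees 2 and 1 gives

$$[[Z,b^-],[Z,c^-]]=-\delta Z.\tag{3.6}$$

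For $b,c\in K$, the operator $V_{b,c}$ is multiplication by $\bar bc-2b\bar c$ on $K$ and by $-\bar bc$ on $J$. Hence $[b^+,c^-]=[(b\bar c)^+,1^-]$. The degree 0 part of (3.6) for $(b,c)=(t,1)$ is therefore

$$-\delta Z_0=-[(st)^+,\xi^-]+[s^+,(\xi t)^-]=-\delta[\bar\xi^+,1^-].$$

Apply this to $1^-$ and use (3.5). We get $\xi=2\xi-\bar\xi$, so $\xi\in k$ and $Z_0=-\xi h$.

After replacing $l$ by a suitable $lg_\tau$, we may assume $Z_0=0$. The degree $-2$ part of (3.6) now gives $Z_{-2}=0$, and the degree $-1$ part gives $Z_{-1}\in kb^-+kc^-$. We can choose $b,c$ in $K$, and we can also choose them in $J$. Hence $Z_{-1}=0$ and $Z=e$. ∎

## 4. From structures to groups

In this section $J$ is nondegenerate, $G=G(J)$ and $\mathfrak g=\operatorname{Lie}G$.

**Proposition 4.1.** *The group $G$ is adjoint and simple, acts irreducibly on $L$, and contains $\lambda$. The groups $G^\pm$ are the unipotent radicals of the opposite parabolic subgroups $P^\pm$ defined by $\lambda$. The map $\operatorname{ad}$ identifies $L$ with the subalgebra of $\mathfrak g$ generated by $\mathfrak g_{\pm1}$. For a maximal torus containing $\lambda$ and a positive system making $\lambda$ dominant, $\lambda=\theta^\vee$.*

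*Proof.* We may assume $k=\bar k$.

*Step 1: simplicity.* Put $G'=\lambda(\mathbb G_m)G$. A nonzero $G'$-submodule of $L$ is graded. It is therefore stable under every $\operatorname{ad}x^\pm$, and so is an ideal. It meets $L_1$ or $L_{-1}$, by (2.2) and the faithfulness of $L_0$. By nondegeneracy it contains $e$ or $f$, hence both $L_{\pm1}$, hence $L$.

So $L$ is a faithful irreducible $G'$-module, and $G'$ is reductive. By Burnside's theorem, its scheme-theoretic centre consists of scalars. A scalar preserving $[h,x^+]=x^+$ equals 1. Thus $G'$ is adjoint semisimple. Since $G'/G$ is commutative, $G'=G$.

The submodule $\operatorname{ad}L\subset\mathfrak g$ is isomorphic to $L$. Being irreducible, it projects injectively into the Lie algebra of some simple factor of $G$. All other factors then act trivially on $L$, so there are none.

*Step 2: the unipotent radicals.* Let $U^\pm\supset G^\pm$ be the unipotent radicals of $P^\pm$. Let $Y^+$ and $Y^-$ be the closures of $G^+[f]$ and $G^-[e]$ in $\mathbb P(L)$. Lemma 3.2 gives $Y^+\subset Y^-$, and applying $\omega$ gives equality. Hence $Y^-$ is $G$-stable, and

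$$\dim U^-[e]\le\dim G^-.$$

The stabilizer of $[e]$ in $U^-(k)$ is trivial. Indeed, if $g\neq1$ lies in it, the leading term of $g-1$ is a nonzero derivation $\Delta$ of degree $-i<0$ with $\Delta e=0$.

- If $i\ge2$, then $\Delta$ kills $e$ and $L_{-1}$, which generate $L$.
- If $i=1$, applying $\Delta$ to $[h,X]$ gives $\Delta=\operatorname{ad}(\Delta h)$. Here $\Delta h\in L_{-1}$ commutes with $e$, so it is zero by (2.2).

Both cases are contradictions. So $\dim U^-\le\dim G^-$, and $U^-=G^-$. By symmetry $U^+=G^+$. In particular, $\mathfrak g_i=\operatorname{ad}L_i$ for $i\neq0$.

*Step 3: the grading.* Since $\mathfrak g_2$ is the top degree and is a line, $\mathfrak g_{\pm2}=\mathfrak g_{\pm\theta}$. For a root $\gamma\ne\pm\theta$, we have $\gamma(\theta^\vee)\in\{0,\pm1\}$, and the value is $\pm1$ exactly when $\gamma\mp\theta$ is a root. If $\gamma$ has degree $\pm1$, then $\gamma\mp\theta$ is a root by (2.2). If $\gamma$ has degree 0, neither $\gamma+\theta$ nor $\gamma-\theta$ is a root, because $\mathfrak g_{\pm2}$ are lines. Hence $\lambda=\theta^\vee$. ∎

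**Proposition 4.2.** *The structure $J$ is division if and only if $G$ has $k$-rank one. In that case the index of $G$ is in $\mathcal I$.*

*Proof.* Suppose that the rank is one. Then $G(k)=P^-(k)\sqcup P^-(k)\,n_0\,P^-(k)$, where $n_0$ inverts $\lambda$. An element $u\ne1$ of $G^+(k)$ lies in the second set. The group $P^-$ stabilizes $kf$ and $L_{<2}$, and $n_0f\in k^\times e$. So $uf\notin L_{<2}$, which means $\nu(u)\ne0$.

Conversely, suppose that $J$ is division. Let $S$ be a maximal split torus containing $\lambda$, and let $\chi$ be a weight of $S$ on $L_1$. The relative root group of $\chi$ lies in $G^+$ and has a $k$-point $u\ne1$. The weights occurring in $uf$ have the form $-\theta|_S+i\chi$. Since $\nu(u)\ne0$, one of them is $\theta|_S$. Restriction to $\lambda$ gives $i=4$, so $2\chi=\theta|_S$.

Thus all weights of $S$ on the faithful module $L_1\oplus L_{-1}$ are proportional, and $\dim S=1$.

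Finally, $\lambda=\theta^\vee$, and $G$ is not of type $A_1$ because $\mathfrak g_1\ne0$. So the index is in $\mathcal I$ by (F1). ∎

This proves the "if" part of (b).

## 5. Recovering the structure from the group

In this section the base field $F$ is separably closed, and all structures are nondegenerate. If $J\ne0$, the values of $T$ span a nonzero conjugation-stable ideal of $K$, so they span $K$. Let $M$ be the centralizer of $\lambda$ in $G(J)$.

**Lemma 5.1.** *If $J\neq0$, then $M(F)1^+$ is the set of $F$-points of a dense open subset of $L_1$.*

*Proof.* For $v,v'\in J$ we have

$$V_{v,1}1=-v,\qquad V_{v,v'}1=-T(v',v)-v'\times v.$$

So $[L_0,1^+]=L_1$, and the orbit map $M\to L_1$ is smooth. Its image is open. Its nonempty fibres over $F$-points are smooth, so they have $F$-points. ∎

**Lemma 5.2.** *Let $J,J'$ be nonzero. Let $\varphi:L\to L'$ be a graded isomorphism of Lie rings, semilinear for an automorphism of $F$. Suppose that $\varphi(1^+)=1^+$ and $\varphi G^+(F)\varphi^{-1}=G'^+(F)$.*

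*Then $\varphi$ induces the same map $A\to A'$ in degrees $1$ and $-1$. This map restricts to a semilinear isomorphism $(K,J,N,\sharp,T)\to(K',J',N',\sharp',T')$.*

*Proof.* The definition of $V$ gives

$$[y^+,1^-]=[1^+,\bar y^-],\qquad V_{y,1}1=\bar y-2y.\tag{5.1}$$

If $V_{y,1}=0$, the second formula shows that $y\in K$. Then $0=V_{y,1}v=-\bar yv$ for all $v\in J$, so $y=0$. Hence $\operatorname{ad}1^+$ is injective on $L_{-1}$.

The map $\varphi$ preserves the grading element $h=-[1^+,1^-]$, so $\varphi(1^-)=1^-$. By the second formula of (5.1), $\varphi$ commutes with the involution in degree 1. By the first, it induces the same map in degrees $\pm1$. We call this map $\varphi$ too.

Conjugation by $\varphi$ sends $u(x,w)$ to some $u(\varphi x,w')$, and intertwines their operators $Q$. For $x=1$ we have $Qc=\bar c-wc$, where $w$ is any element of trace 1. These elements span $K$. It follows that $\varphi(K)=K'$, and that $\varphi(bc)=\varphi(b)\varphi(c)$ for $b\in K$ and $c\in A$.

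We may take $t'=\varphi(t)$. Then $\varphi$ preserves $e=[t^+,1^+]$ and $f=[t^-,1^-]$, so it respects $\langle\ ,\ \rangle$. By (2.1) it respects $H$. It therefore maps $J=K^\perp$ onto $J'$ and respects $T$.

Finally, take $x=v\in J$. The $J$-component of $Q1$ is $v^\sharp$ by (3.3). The $K$-component of $u_3f$ is $-s\overline{N(v)}$ by Lemma 3.1. So $\varphi$ respects $\sharp$ and $N$. ∎

**Corollary 5.3.** *If $J,J'$ are nonzero and $G(J),G(J')$ have the same type, then $(K,J)\cong(K',J')$.*

*Proof.* Both groups are split and adjoint. By Proposition 4.1, there is an isomorphism between them that matches the cocharacters $\lambda$. It induces a graded isomorphism $L\to L'$ carrying $G^+$ to $G'^+$. Two dense open subsets of $L'_1$ share an $F$-point. So by Lemma 5.1 we may compose with an element of $M'(F)$ to arrange that $1^+\mapsto1^+$. Now apply Lemma 5.2. ∎

We need one example of each simply laced type. Let $K=F\times F$ and $J=K\otimes X$, where $X$ is one of the following spaces, of dimension $d$.

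- **(A)** $X=F^d$ with $d\ge0$, with $N=0$, $\sharp=0$, and $T$ the dot product.
- **(D)** $X=F\oplus W$, where $(W,\kappa)$ is a hyperbolic quadratic space of dimension $d-1\ge2$, and
$$N(\xi,y)=\xi\kappa(y),\quad(\xi,y)^\sharp=(\kappa(y),\xi y),\quad T((\xi,y),(\xi',y'))=\xi\xi'+\kappa(y,y').$$
- **(E)** $X=\operatorname{Her}_3(C)$ as in (F3), so that $d=9,15$ or $27$.

Extend these maps to $K\otimes X$, and then conjugate the argument of $\sharp$ and the second argument of $T$. The axioms are trivial for (A) and are (F3) for (E). For (D) they follow by substitution from the formula on $X$

$$(\xi,y)^\sharp\times(\xi',y')=\bigl(\xi\kappa(y,y'),\ \kappa(y)y'+\xi\xi'y\bigr).$$

The norm of $X$ is zero in (A), and nonzero and reducible in (D). In (E) it is absolutely irreducible, because the determinant is. So examples from different families are not isomorphic.

**Proposition 5.4.** *The examples* (A), (D), (E) *give groups of types $A_{d+2}$, $D_{(d+5)/2}$ and $E_6,E_7,E_8$ respectively.*

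*Proof.* We may assume $F=\bar F$. There are $\dim L_1=2d+2$ roots $\gamma$ with $\gamma(\theta^\vee)=1$. Counting them in each root system gives:

| type | $A_\ell$, $C_\ell$ | $B_\ell$ | $D_\ell$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|
| $d$ | $\ell-2$ | $2\ell-4$ | $2\ell-5$ | 1 | 6 | 9 | 15 | 27 |

Outside type $A$, the root $\theta$ is a multiple of one fundamental weight. In type $C$ it is $2\varpi_1$. Apply (F2) on the open set $G^+P^-$. It shows that the polynomial $\nu$ has only one irreducible factor outside type $A$, and is a square in type $C$.

With $t=(1,0)$, the coordinates of §2 give

$$\nu=-(\tau+n)(\tau+p)+\operatorname{tr}(aN)-q.$$

At $v=0$ this is $-\tau(\tau+a\bar a)$, which is not a square. So type $C$ never occurs. In example (A), $\nu$ has two distinct irreducible factors, so the type is $A_{d+2}$.

In examples (D) and (E), $d\ge3$ is odd, and Corollary 5.3 excludes type $A$. By the table, the type is $D$ or $E$.

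In (D), the connected group $\mathrm{SO}(W)$ acts faithfully on $J$. It therefore acts on $G(J)$ through a nontrivial homomorphism to $M$. In type $E$, this would map $\mathrm{SO}_8$, $\mathrm{SO}_{14}$ or $\mathrm{SO}_{26}$ nontrivially to a group of type $A_5$, $D_6$ or $E_7$ respectively. The first is impossible because $\mathrm{Spin}_8$ has no nontrivial representation of dimension 6. The other two are impossible by dimension.

So (D) has type $D$. Corollary 5.3 then forces (E) to have type $E$. ∎

## 6. Proof of (a) and (c)

Part (c) follows at once. The type of $G(J)$ is simply laced by Proposition 4.2. By Corollary 5.3 and Proposition 5.4, $J$ becomes isomorphic over the separable closure $k_s$ to the example of that type.

For (a), let $G$ be adjoint and simple with index in $\mathcal I$.

**The index ${}^2A_{2,1}$.** Here $G$ is quasi-split, and is determined by the quadratic field extension $K/k$ that splits it. The structure $J=0$ over $K/k$ is division, because $\nu=w\bar w$ and $w+\bar w=a\bar a$. So $G(J)$ has index ${}^2A_{2,1}$ by Propositions 4.2 and 5.4. After extending scalars to $K$, the structure is no longer division, so $G(J)$ acquires rank two and splits. Hence $G(J)\cong G$.

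**All other indices.** Now $G$ is not quasi-split, so $k$ is infinite by Lang's theorem. By (F1), $\theta^\vee$ is a cocharacter $\lambda$ of a maximal split torus. It defines a grading of $\mathfrak g=\operatorname{Lie}G$ over $k$.

By Propositions 4.1 and 5.4, we can identify $(G_{k_s},\lambda)$ with $(G(\tilde J),\lambda)$, where $(\tilde K,\tilde J)$ is a nonzero example over $k_s$. Its Lie algebra $\tilde L$ becomes the subalgebra of $\mathfrak g\otimes k_s$ generated in degrees $\pm1$. Thus $\Gamma=\operatorname{Gal}(k_s/k)$ acts on $\tilde L$ by graded semilinear automorphisms. These normalize $\tilde G^+(k_s)$, since $\tilde G^+$ is the unipotent radical defined by $\lambda$.

Since $k$ is infinite, $\mathfrak g_1$ is Zariski dense in $\mathfrak g_1\otimes k_s=\tilde L_1$. By Lemma 5.1, it meets $M(k_s)1^+$. After changing the identification by an element of $M(k_s)$, we may assume that $\Gamma$ fixes $1^+$.

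By Lemma 5.2, $\Gamma$ now acts on $(\tilde K,\tilde J,N,\sharp,T)$. Galois descent gives a quadratic étale algebra $K=\tilde K^\Gamma$ and a nondegenerate structure $J=\tilde J^\Gamma$ with $J\otimes k_s=\tilde J$.

The two $k$-forms $L(J)$ and $\tilde L^\Gamma$ of $\tilde L$ agree in degrees $\pm1$, so they are equal. The groups $G$ and $G(J)$ are then closed $k$-subgroups of $\mathrm{GL}(L(J))$ that agree over $k_s$. Hence $G=G(J)$. Since $G$ has rank one, $J$ is division by Proposition 4.2. ∎

## 7. Nondegeneracy: the rest of (b)

**Lemma 7.1.** *If $\operatorname{char}k\neq2$ or $k$ is perfect, every division structure is nondegenerate.*

*Proof.* Suppose $T(v,J)=0$. Then

$$2q=T(v^\sharp,v\times v)=T(v,v\times v^\sharp)=0.$$

If $\operatorname{char}k\ne2$, put $w=0$. If $k$ is perfect of characteristic 2, put $w=\sqrt q\in k$. In both cases $w+\bar w=0=T(v,v)$ and $\nu(u(v,w))=w\bar w-q=0$. So $v=0$. ∎

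**Lemma 7.2.** *If $G(J)$ is adjoint, simple and simply laced, then $J$ is nondegenerate.*

*Proof.* Work over $\bar k$. Since $\lambda$ normalizes the adjoint group $G=G(J)$, it acts on $G$ through a cocharacter of a maximal torus.

By (2.2), $\operatorname{ad}$ is injective on $L_i$ for $i\ne0$. So the submodule $\operatorname{ad}L\subset\mathfrak g$ contains a root space. The Weyl group is transitive on the roots, so it contains all of them. Hence $\mathfrak g_i\cong L_i$ for $i\neq0$, and $\mathfrak g_{\pm2}=\mathfrak g_{\pm\theta}$.

Let $\gamma$ be a root of degree 1. Since $\operatorname{ad}f$ is injective on $L_1$, the difference $\theta-\gamma$ is a root. The structure constants are $\pm1$, so $[\mathfrak g_\gamma,\mathfrak g_{\theta-\gamma}]=\mathfrak g_\theta$. Thus $\langle\ ,\ \rangle$ is nondegenerate, and so is $T$. ∎

**Example 7.3 (a degenerate division structure).** Let $k=\mathbb F_2(\beta)$ and $K=\mathbb F_4(\beta)$, with $\beta$ an indeterminate. For $y=(y_1,y_2)\in K^2$, put

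$$\kappa(y)=y_1^2+\beta y_2^2,\qquad y^*=(\beta\bar y_2,\bar y_1).$$

Then $\kappa$ is additive and anisotropic, $y^{**}=\beta y$, and $\kappa(y^*)=\beta\overline{\kappa(y)}$. For $v=(\xi,y)$ and $v'=(\xi',y')$ in $J=K\oplus K^2$, define

$$N(v)=\xi\kappa(y),\qquad v^\sharp=\bigl(\beta^{-1}\overline{\kappa(y)},\ \bar\xi y^*\bigr),\qquad T(v,v')=\beta\xi\bar\xi'.$$

Axioms (H1) and (H2) are immediate. We also have

$$v\times v'=(0,\ \bar\xi y'^*+\bar\xi'y^*),\qquad v^\sharp\times v'=\bigl(0,\ \beta^{-1}\kappa(y)y'^*+\beta\xi\bar\xi'y\bigr).$$

So both sides of (H3) equal $\bigl(0,\ \bar\xi\,\overline{\kappa(y)}\,y'+\beta\bar\xi^2\xi'y^*\bigr)$. The vector in (H4) is $\bigl(\beta\xi^2\bar\xi',\ \beta^{-1}\kappa(y)y'^*\bigr)$, and its norm is $N(v)^2\overline{N(v')}$. Thus $J$ is a hermitian cubic norm structure.

Its quartic norm is

$$\nu=w\bar w+\beta^{-1}\zeta\bar\zeta,\qquad \zeta=\overline{\kappa(y)}+\beta a\xi.$$

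Nonzero norms from $K$ have even $\beta$-adic valuation. So $\nu=0$ forces $w=\zeta=0$. Then $a\bar a+\beta\xi\bar\xi=w+\bar w=0$ forces $a=\xi=0$. Hence $\kappa(y)=0$, and $y=0$.

So $J$ is division, but $T$ has radical $0\oplus K^2$. By Lemma 7.2, $G(J)$ is not an adjoint simple group with index in $\mathcal I$. The parity argument in [S2, Lemma 5.12] misses this case, in which a quadratic form has a polar radical of positive even dimension.

This completes the proof of the Theorem. ∎
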